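\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tP}{\vartheta_{\mathbf{P}}}
\newcommand{\mP}{\mu_{\mathbf{P}}}

\begin{document}

\title{Measure theoretic entropy of random substitutions by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive random substitution determines a shift-invariant measure, its frequency measure. Gohlke, Mitchell, Rust and Samuel proved that the entropy of this measure is the growth rate of the Shannon entropy of inflation words, with explicit bounds at every level. We give a short proof of their theorem in full generality. It counts, in two ways, the incidences between inflation words and windows of fixed length in a finite random word, and needs only the definition of the measure and elementary properties of Shannon entropy. The lower bound comes out in a sharper form. The refinement for unique realisation paths, including both cases of equality, follows from a telescoping sum.
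\end{abstract}

\maketitle

\section{Introduction}

A \emph{random substitution} $\tP$ rewrites a word by exchanging each of its letters, independently, for a random word whose law depends on that letter. The words obtained from a single letter after $k$ rounds are the level-$k$ \emph{inflation words}. When $\tP$ is primitive, every pattern occurs in inflation words with a limiting expected frequency, and these frequencies define a shift-invariant probability measure $\mP$, the \emph{frequency measure} \cite{GS}.

The study of such systems goes back to Peyri\`ere \cite{Pey} and to Godr\`eche and Luck \cite{GL}. For primitive compatible random substitutions, Gohlke \cite{Goh} showed that the topological entropy can be found by counting inflation words. The measure theoretic counterpart is the main theorem of Gohlke, Mitchell, Rust and Samuel \cite[Theorem~3.3]{GMRS}. It expresses the entropy of $\mP$ through the Shannon entropies of inflation words, assuming primitivity alone. Mitchell and Rutar \cite{MR} later recovered the limit formula from the $L^q$-spectrum in the compatible case, and the bounds have been applied to measures of maximal entropy in \cite{GMRS,GM}.

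To our knowledge, the proof in \cite{GMRS} has so far been the only one for all primitive random substitutions. It starts from a renormalisation identity for $\mP$ and estimates how many inflation words are needed to fill a long window. This number is random. The argument calls on the ergodicity of $\mP$, a large deviation estimate, the Shannon--McMillan--Breiman theorem and a count of the ways to cut a word into pieces.

The proof given here uses none of these, because it counts in the other direction. The number of inflation words in a window is hard to control, but the number of windows that see a given inflation word is deterministic up to a bounded error. A word of length at most $L$ meets at most $N+L$ windows of length $N$ and, away from the boundary, lies inside at least $N-L$ of them. Summing over all windows of a finite word gives
\begin{equation}\label{eq:sandwich}
H\bigl(W_k \bigm| W_0, |W_k|\bigr) \;\le\; \lambda^k h(\mP) \;\le\; H(W_k).
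\end{equation}
Here $\lambda$ is the Perron--Frobenius eigenvalue, $W_0$ is a letter drawn according to the letter frequencies, and $W_k=\tP^k(W_0)$. The two ends of \eqref{eq:sandwich} differ by at most the entropy of one letter and one length, and the theorem follows in a few lines. So does its refinement \cite[Theorem~3.5]{GMRS}. The results of \cite[Section~4]{GMRS} on measures of maximal entropy are not revisited.

Several ingredients have earlier sources. Decomposing windows into inflation words, and the recursion in Lemma~\ref{lem:recursion} with its link to the set conditions, are ideas of \cite{GMRS}; compare also \cite{Goh}. The principle that entropy per letter is entropy per word divided by mean length underlies Abramov's formula \cite{Abr} and the theory of variable-length coding \cite{Deb,TBH}, where a random offset into the first word is a standard device. Summing entropies over overlapping windows is familiar from Shearer's inequality \cite{CGFS}. No result of these papers is assumed below.

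\subsection*{Outline}
Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:entropy} we state the two theorems, prove the two halves of \eqref{eq:sandwich}, and deduce the theorems. Section~\ref{sec:examples} illustrates \eqref{eq:sandwich} with two examples.

\section{Preliminaries}\label{sec:prelim}

Let $\A$ be an alphabet of $d$ letters and $\A^+$ the set of non-empty finite words over $\A$. The length of a word $u$ is $|u|$, and $|u|_v$ counts the occurrences of $v$ in $u$, overlaps included.

\subsection{Random substitutions and their subshifts}

A \emph{random substitution} assigns to each $a\in\A$ a random word $\tP(a)$ with finitely many possible values in $\A^+$. It acts on a word by replacing the letters independently and concatenating the results. Repeating this with fresh randomness gives a Markov chain $(\tP^n(u))_{n\ge0}$, and $\vartheta^n(u)$ denotes the set of values that $\tP^n(u)$ takes with positive probability. Each power $\tP^k$ is again a random substitution: $\tP^k(a_1\cdots a_m)$ is a concatenation of independent words distributed as $\tP^k(a_1),\dots,\tP^k(a_m)$.

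A word is \emph{legal} if it occurs in an element of some $\vartheta^n(a)$ with $a\in\A$. The subshift $X_\vartheta\subseteq\A^{\mathbb Z}$ consists of the sequences whose finite subwords are all legal.

The \emph{substitution matrix} has entries $M_{ba}=\E|\tP(a)|_b$. We call $\tP$ \emph{primitive} if $M$ is a primitive matrix whose Perron--Frobenius eigenvalue $\lambda$ exceeds $1$. In that case $\mathbf R=(R_a)_{a\in\A}$ denotes the strictly positive probability vector with $M\mathbf R=\lambda\mathbf R$.

\subsection{Special classes of random substitutions}

The following conditions from \cite{GMRS} are needed only for Theorem~\ref{thm:urp}.

\begin{definition}
A random substitution $\tP$
\begin{enumerate}
\item has \emph{unique realisation paths} if concatenation is injective on $\vartheta^k(a_1)\times\dots\times\vartheta^k(a_m)$ for every legal word $a_1\cdots a_m$ and every $k\ge1$;
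\item satisfies the \emph{disjoint set condition} if $\vartheta^j(u)\cap\vartheta^j(v)=\varnothing$ for all $a\in\A$, all distinct $u,v\in\vartheta(a)$ and all $j\ge1$;
\item satisfies the \emph{identical set condition with identical production probabilities} if $\tP^j(u)$ and $\tP^j(v)$ have the same law for all $a\in\A$, all $u,v\in\vartheta(a)$ and all $j\ge1$.
\end{enumerate}
\end{definition}

\subsection{Frequency measures}

For primitive $\tP$, the \emph{frequency measure} is the shift-invariant probability measure $\mP$ on $X_\vartheta$ whose values on cylinder sets are
\begin{equation}\label{eq:freq}
\mP([v])=\lim_{n\to\infty}\frac{\E|\tP^n(a)|_v}{\E|\tP^n(a)|}\qquad(v\in\A^+,\ a\in\A).
\end{equation}
This definition is due to Gohlke and Spindeler, who showed that the limit exists, does not depend on $a$, and defines such a measure \cite[Proposition~5.3, Theorem~5.9]{GS}. We use no other property of $\mP$.

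\section{Measure theoretic entropy}\label{sec:entropy}

We write $H$ for Shannon entropy and put $\eta(t)=-t\log t-(1-t)\log(1-t)$. Let $\mu^{(N)}$ be the probability vector $(\mP([v]))_{v\in\A^N}$. The entropy of the frequency measure is
\[
h(\mP)=\lim_{N\to\infty}\frac1N H(\mu^{(N)}).
\]
Besides the chain rule, we need the following textbook facts about random variables with finitely many values; see \cite[Chapter~2]{CT}.

\begin{lemma}\label{lem:facts}\leavevmode
\begin{enumerate}
\item Entropy is additive over independent variables, and is not increased by conditioning or by applying a function.
\item Entropy is a continuous and concave function of the law.
\item (Gibbs' inequality.) $H(\nu)\le-\sum_x\nu(x)\log q(x)$ for all probability vectors $\nu$ and $q$.
\item The mutual information $I(X;Y\mid Z)=H(Y\mid Z)-H(Y\mid X,Z)$ lies in $[0,H(X\mid Z)]$. It equals $0$ exactly when $X$ and $Y$ are independent given $Z$. It equals $H(X\mid Z)$ exactly when $X$ is a function of $(Y,Z)$.
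\end{enumerate}
\end{lemma}

\subsection{Main results}

From now on, $\tP$ is primitive.

\begin{definition}
For $k\in\N$, let $\mathbf H_k$ be the vector with entries $H_{k,a}=H(\tP^k(a))$, $a\in\A$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.3]{GMRS}}]\label{thm:main}
Every primitive random substitution satisfies, for each $k\in\N$,
\[
\frac{\mathbf H_k^\top\mathbf R}{\lambda^k}-\eta(\lambda^{-k})\;\le\; h(\mP)\;\le\;\frac{\mathbf H_k^\top\mathbf R}{\lambda^k-1}.
\]
Moreover, $\lambda^{-k}\,\mathbf H_k^\top\mathbf R\to h(\mP)$ as $k\to\infty$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.5]{GMRS}}]\label{thm:urp}
If $\tP$ also has unique realisation paths, then $\lambda^{-k}\,\mathbf H_k^\top\mathbf R$ is non-decreasing in $k$ and, for each $k\in\N$,
\[
\frac{\mathbf H_k^\top\mathbf R}{\lambda^k}\;\le\; h(\mP)\;\le\;\frac{\mathbf H_k^\top\mathbf R}{\lambda^k-1}.
\]
Equality holds on the left if and only if $\tP^k$ satisfies the identical set condition with identical production probabilities. It holds on the right if and only if $\tP^k$ satisfies the disjoint set condition.
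\end{theorem}

\subsection{Tiles and windows}

Start the Markov chain from a random letter $W_0$ with law $\mathbf R$, and write
\[
W_n=\tP^n(W_0),\qquad e_n=H(W_n\mid W_0)=\mathbf H_n^\top\mathbf R .
\]
With this initial law, $\E|W_n|_a=(M^n\mathbf R)_a=\lambda^nR_a$, and so $\E|W_n|=\lambda^n$. The ratio $\E|W_n|_v/\E|W_n|$ is a convex combination of the $d$ ratios in \eqref{eq:freq}. Hence
\begin{equation}\label{eq:freqW}
\lambda^{-n}\,\E|W_n|_v\longrightarrow\mP([v])\qquad(n\to\infty).
\end{equation}

Fix $k\in\N$, and let $L$ be the largest possible length of $W_k$. Write $W_n=a_1\cdots a_m$, where $m$ is random, and
\[
W_{n+k}=U_1\cdots U_m,
\]
where the \emph{tile} $U_i$ is the word that descends from $a_i$. Given $W_n$, the tiles are independent and $U_i$ has the law of $\tP^k(a_i)$. Therefore, for every real function $f$,
\begin{equation}\label{eq:mean}
\E\sum_{i=1}^m f(a_i,U_i)=\sum_{a\in\A}\lambda^nR_a\,\E f\bigl(a,\tP^k(a)\bigr)=\lambda^n\,\E f(W_0,W_k).
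\end{equation}

Now fix $N>L$. A \emph{window} is an interval of $N$ consecutive positions in $W_{n+k}$, and $Y_t\in\A^N$ is the word read in the window starting at position $t$. Sums over $t$ run over all windows. Let $Z_n$ be the expected number of windows. For $n$ large enough that $Z_n>0$, define a probability vector on $\A^N$ by
\[
\nu_n(v)=\frac{\E|W_{n+k}|_v}{Z_n}=\frac{\E\,\#\{t:Y_t=v\}}{Z_n}.
\]
Since $Z_n=\sum_{v\in\A^N}\E|W_{n+k}|_v$, it follows from \eqref{eq:freqW} that
\begin{equation}\label{eq:limit}
\lambda^{-n}Z_n\longrightarrow\lambda^k
\qquad\text{and}\qquad
H(\nu_n)\longrightarrow H(\mu^{(N)})\qquad(n\to\infty).
\end{equation}

\begin{lemma}\label{lem:count}
Every tile meets at most $N+L$ windows. Every tile other than the first $N$ and the last $N$ lies inside at least $N-L$ windows.
\end{lemma}

\begin{proof}
An integer interval of length $\ell\le L$ meets $N+\ell-1$ integer intervals of length $N$ and lies inside $N-\ell+1$ of them. If a tile has at least $N$ letters on either side, all of these intervals are windows.
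\end{proof}

\subsection{The upper bound}

We describe a window by listing the tiles that it meets.

\begin{prop}\label{prop:upper}
For all $k\in\N$, we have $\lambda^kh(\mP)\le H(W_k)$.
\end{prop}

\begin{proof}
Let $p$ be the law of $W_k$. Concatenate infinitely many independent samples of $p$, choose a position uniformly and independently from $\{1,\dots,L\}$, and read $N$ letters from there. Let $q$ be the law of the word obtained.

Suppose that window $t$ meets exactly the tiles $U_i,\dots,U_j$ and starts at the $s$-th letter of $U_i$. The procedure above returns $Y_t$ whenever its first samples are $U_i,\dots,U_j$ and its position is $s$. Thus
\[
q(Y_t)\ge L^{-1}\,p(U_i)\cdots p(U_j)>0 .
\]
Apply Gibbs' inequality, then this estimate with Lemma~\ref{lem:count}, and then \eqref{eq:mean}:
\begin{align*}
Z_nH(\nu_n)\le\E\sum_t-\log q(Y_t)
&\le Z_n\log L+(N+L)\,\E\sum_{i=1}^m-\log p(U_i)\\
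&=Z_n\log L+(N+L)\,\lambda^nH(W_k).
\end{align*}
Dividing by $\lambda^n$ and using \eqref{eq:limit} gives $\lambda^kH(\mu^{(N)})\le\lambda^k\log L+(N+L)H(W_k)$. Now divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{The lower bound}

Once the positions of the tiles are known, a window reveals the tiles inside it.

\begin{prop}\label{prop:lower}
For all $k\in\N$, we have $\lambda^kh(\mP)\ge H\bigl(W_k\bigm|W_0,|W_k|\bigr)$.
\end{prop}

\begin{proof}
Let $g(a,\ell)$ be the entropy of $\tP^k(a)$ conditioned on having length $\ell$, whenever that length is possible. Then $0\le g\le L\log d$, and the right-hand side of the claim is $G=\E\,g(W_0,|W_k|)$.

Condition on a value $\sigma$ of the \emph{layout} $\Lambda=(W_n,|U_1|,\dots,|U_m|)$. This fixes the set of windows and the position of every tile. The tiles remain independent because, given $W_n$, the condition restricts each of them separately. The conditional entropy of $U_i$ is $g(a_i,|U_i|)$. As $Y_t$ determines the tiles inside window $t$, the entropy $H(Y_t\mid\Lambda=\sigma)$ is at least the sum of $g(a_i,|U_i|)$ over those tiles. Summing over $t$ and using Lemma~\ref{lem:count}, we get
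\[
\sum_tH(Y_t\mid\Lambda=\sigma)\ge(N-L)\Bigl(\sum_{i=1}^mg(a_i,|U_i|)-2NL\log d\Bigr).
\]
By definition, $\nu_n$ is the convex combination, over all pairs $(\sigma,t)$, of the laws of $Y_t$ given $\Lambda=\sigma$, with weights $\mathbb P[\Lambda=\sigma]/Z_n$. Concavity of entropy and \eqref{eq:mean} therefore give
\[
Z_nH(\nu_n)\ge\sum_\sigma\mathbb P[\Lambda=\sigma]\sum_tH(Y_t\mid\Lambda=\sigma)\ge(N-L)\bigl(\lambda^nG-2NL\log d\bigr).
\]
Dividing by $\lambda^n$ and using \eqref{eq:limit} gives $\lambda^kH(\mu^{(N)})\ge(N-L)G$. Now divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{Proofs of the main results}

It remains to compare different levels.

\begin{lemma}\label{lem:recursion}
For all $n,k\in\N$,
\[
e_{n+k}\le\lambda^ne_k+I(W_n;W_{n+k}\mid W_0)\le\lambda^ne_k+e_n .
\]
The first inequality is an equality if $\tP$ has unique realisation paths.
\end{lemma}

\begin{proof}
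By the Markov property, $e_{n+k}=H(W_{n+k}\mid W_n)+I(W_n;W_{n+k}\mid W_0)$, and the last term is at most $e_n$. Given $W_n$, the word $W_{n+k}$ is a function of the independent tiles, and this function is injective under unique realisation paths. So $H(W_{n+k}\mid W_n)\le\E\sum_iH_{k,a_i}=\lambda^ne_k$ by \eqref{eq:mean}, with equality in that case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The chain rule gives $H(W_k)\le e_k+\log d$ and $H(W_k\mid W_0,|W_k|)\ge e_k-H(|W_k|)$. The length $|W_k|$ is a positive integer with mean $\lambda^k$. Gibbs' inequality with the geometric law $q(\ell)=\rho(1-\rho)^{\ell-1}$, where $\rho=\lambda^{-k}$, yields
\[
H(|W_k|)\le-\log\rho-(\lambda^k-1)\log(1-\rho)=\lambda^k\eta(\lambda^{-k}).
\]
Propositions~\ref{prop:upper} and~\ref{prop:lower} now show that
\[
\lambda^{-k}e_k-\eta(\lambda^{-k})\le h(\mP)\le\lambda^{-k}(e_k+\log d).
\]
This proves the lower bound, and also that $\lambda^{-k}e_k\to h(\mP)$. Finally, divide $e_{n+k}\le\lambda^ne_k+e_n$ by $\lambda^n$ and let $n\to\infty$. The result is $\lambda^kh(\mP)\le e_k+h(\mP)$, which is the upper bound.
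\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:urp}]
The equality in Lemma~\ref{lem:recursion} with $n=1$ gives $e_{k+1}\ge\lambda e_k$, which is the monotonicity. Now fix $k$, and put $I_j=I(W_k;W_{(j+1)k}\mid W_0)$ for $j\ge1$. The same equality, with $(k,jk)$ in place of $(n,k)$, reads $e_{(j+1)k}=\lambda^ke_{jk}+I_j$. Divide by $\lambda^{(j+1)k}$ and sum over $j$. The sum telescopes, and Theorem~\ref{thm:main} identifies its limit:
\[
h(\mP)=\frac{e_k}{\lambda^k}+\sum_{j\ge1}\frac{I_j}{\lambda^{(j+1)k}},\qquad 0\le I_j\le e_k .
\]
Both bounds follow, since $\sum_{j\ge0}\lambda^{-(j+1)k}=1/(\lambda^k-1)$.

For the cases of equality we use Lemma~\ref{lem:facts}(4) and the fact that every $R_a$ is positive. The lower bound is attained exactly when all $I_j$ vanish. This means that, for all $a$ and $j$, the law of $\tP^{jk}(u)$ is the same for every $u\in\vartheta^k(a)$, which is the identical set condition with identical production probabilities for $\tP^k$. The upper bound is attained exactly when every $I_j$ equals $e_k$, that is, when $(W_0,W_{(j+1)k})$ determines $W_k$ for every $j$. This means that, for all $a$ and $j$, the sets $\vartheta^{jk}(u)$ with $u\in\vartheta^k(a)$ are pairwise disjoint, which is the disjoint set condition for $\tP^k$.
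\end{proof}

\begin{remark}
Proposition~\ref{prop:lower} says that the term $\eta(\lambda^{-k})$ in Theorem~\ref{thm:main} can be replaced by
\[
\lambda^{-k}\sum_{a\in\A}R_a\,H\bigl(|\tP^k(a)|\bigr).
\]
This quantity never exceeds $\eta(\lambda^{-k})$, and it vanishes if each $\tP^k(a)$ has deterministic length.
\end{remark}

\section{Examples}\label{sec:examples}

In the first example, both halves of \eqref{eq:sandwich} are equalities.

\begin{example}
Let each of the letters $a,b$ be sent to $ab$ with probability $p\in(0,1)$ and to $ba$ otherwise. Then $\lambda=2$, and $W_1$ has constant length and is independent of $W_0$. For $k=1$, both ends of \eqref{eq:sandwich} equal $\eta(p)$. Hence $h(\mP)=\eta(p)/2$, in agreement with \cite[Proposition~6.7]{GS}.
\end{example}

The second example was used in \cite{GMRS} to show that the lower bound in Theorem~\ref{thm:main} needs a correction term.

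\begin{example}
Let $a$ be sent to $a$ with probability $p\in(0,1)$ and to $aba$ otherwise, and let $b$ be sent to $bab$. All inflation words alternate between the two letters, so $h(\mP)=0$, although $\mathbf H_1^\top\mathbf R>0$. Here $W_k$ is determined by $W_0$ and $|W_k|$. The lower bound in Proposition~\ref{prop:lower} is therefore exact at every level, while the one in Theorem~\ref{thm:main} is only guaranteed to become exact in the limit.
\end{example}

\end{document}
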